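\documentclass[12pt,oneside]{amsart}
\usepackage{amssymb}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\BP}{{\mathbb P}}
\newcommand{\CP}{{\mathcal P}}
\newcommand{\disc}{\operatorname{disc}}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}

\begin{document}

\title[Discriminants of dynatomic curves]{The discriminants of the \\ quadratic dynatomic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  The curves that classify $N$-cycles of $x \mapsto x^2 + c$ have bad
  reduction at unexpectedly large primes, and Stoll asked whether these
  primes can be explained or predicted. We prove an asymptotic formula for
  the logarithm of their product, counted with multiplicity. Suitably
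  normalized, this product is $2^{(1+o(1))Ng}$, where $g$ is the genus
  of~$X_0^{\rm dyn}(N)$. We also obtain an asymptotic formula for the
  logarithm of the discriminant of the Gleason polynomials, and we show
  that $X_0^{\rm dyn}(N)$ has an odd bad prime for every odd $N \ge 5$.
\end{abstract}

\maketitle


\section{Introduction}

Let $f(x) = x^2 + c$. We write $Y_1(N)$ for the affine curve of pairs
$(x,c)$ such that $x$ has formal period~$N$ under~$f$, and $Y_0(N)$ for its
quotient by $(x,c) \mapsto (f(x),c)$. Their smooth projective models are
$X_1(N)$ and~$X_0(N)$; we drop the usual superscript `dyn'.

This paper determines how much bad reduction these curves have. The singular
locus of a natural model of~$Y_1(N)$ over~$\Z$ is the spectrum of a finite
ring. We call the order~$\Delta_N$ of this ring the {\em discriminant}.
Its odd prime divisors are exactly the odd primes modulo which $Y_1(N)$ is
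singular. Our main result, which is unconditional, is
\[ \log \Delta_N = \frac{\log 2}{4}\, N^2\, 2^N
                   + O\bigl(N^{7/4} (\log N)^{3/4}\, 2^N\bigr) \,. \]
The map $Y_1(N) \to Y_0(N)$ has degree~$N$, so the corresponding quantity
for~$Y_0(N)$ is $\Delta_N^{1/N}$. The genus~$g$ of~$X_0(N)$ is asymptotic
to~$2^{N-2}$, and the formula becomes
\[ \Delta_N^{1/N} = 2^{(1+o(1)) N g} \,. \]

The question comes from the search for rational cycles. There are none of
length~4, by Morton~\cite{Morton4}, and none of length~5, by Flynn, Poonen
and Schaefer~\cite{FPS}. Stoll~\cite{Stoll} excluded length~6, assuming the
Birch and Swinnerton-Dyer conjecture and the expected analytic properties
of the $L$-series of~$X_0(6)$. He observed that this approach is out of reach
for length~7, because $X_0(7)$ has bad reduction at a prime with 35~digits,
and he asked for an explanation of such primes \cite[\S5]{Stoll}. Here are
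the three large primes~$p$ that he lists, compared with~$2^{Ng}$.
\[ \begin{array}{|c|c|c|c|c|} \hline
     N & g & p & \log_2 p & Ng \\\hline
     5 & 2 & 3701 & 11.9 & 10 \\
     6 & 4 & 8029187 & 22.9 & 24 \\
     7 & 16 & 8.456\ldots \cdot 10^{34} & 116.0 & 112 \\\hline
   \end{array}
\]
(The agreement is closer than our error term guarantees.)

The closest earlier work is by Morton~\cite{Morton} and by Doyle, Krieger,
Obus, Pries, Rubinstein-Salzedo and West~\cite{DKOPRW}. Morton showed that
every odd bad prime divides the discriminant of the polynomial defining the
branch points of $c \colon Y_1(N) \to {\mathbb A}^1$. In~\cite{DKOPRW} it is
shown that an odd prime dividing this number exactly once is bad, and that
many of its other prime divisors are good. These criteria do not say how
large the bad part is.

The proof goes as follows. Up to a negligible factor, $\Delta_N$ is the
product of the numbers $\partial f^N\!/\partial c$ over all points of exact
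period~$N$ and multiplier~1 (Section~\ref{Smodel}). The differences of the
points in such a cycle are algebraic integers. Since the filled Julia set has
capacity~1, this forces most of these cycles to be evenly spread over it.
We deduce that the derivative of~$f^j$ grows like~$2^j$ all the way round the
cycle, starting just after its closest approach to the critical point
(Section~\ref{Scycles}). It remains to exclude cancellation in the sum
that expresses $\partial f^N\!/\partial c$. We do this in
Section~\ref{Ssum}, with a quantitative form of the proof that $Y_1(N)$ is
smooth. The same argument gives the size of the discriminant
of~$f^N(0) \in \Z[c]$.

\medskip

The result has the following limits.
\begin{itemize}
  \item It does not bound the length of rational cycles, and it does not
        remove the hypotheses from Stoll's theorem. Zhang~\cite{Zhang} has
        recently proved uniform boundedness for $x^d + c$ over each number
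        field when $d \ge 4$; the case $d = 2$ remains open.
  \item It counts primes with multiplicity. We cannot exclude that
        $\Delta_N$ is mostly a high power of a small prime.
  \item In particular, it includes the prime~2. We show that $\Delta_N$ is
        odd when $N$ is a prime with primitive root~2, and that $X_0(N)$ has
        at least one odd bad prime for every odd $N \ge 5$.
\end{itemize}

Throughout, $N \ge 2$, we regard $\bar\Q$ as a subfield of~$\C$, and all
implied constants are absolute.


\section{The Model} \label{Smodel}

Write $x_i = f^i(x)$ and $P_n = x_n - x_0$. The curve $Y_1(N)$ is defined by
\[ \Phi = \Phi_N = \prod_{d \mid N} P_d^{\,\mu(N/d)} \in \Z[x,c] \,. \]
This polynomial is monic in~$x$, of degree
$\nu(N) = \sum_{d \mid N} \mu(N/d) 2^d$. We use the following standard facts
in characteristic zero.
\begin{enumerate}
  \item[(F1)] The curve $Y_1(N)$ is smooth \cite{DH,BuffTan}.
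  \item[(F2)] If $x$ has exact period~$d$ and multiplier $\lambda = (f^d)'(x)$,
    then $(x,c)$ lies on $Y_1(n)$ only if $n = d$, or if $\lambda$ is a root
    of unity of order~$n/d$ \cite[Thm.~4.5]{Silverman}.
  \item[(F3)] The map $c \colon Y_1(N) \to {\mathbb A}^1$ has $\nu(N)/2$
    branch points. For each proper divisor~$d$ of~$N$, exactly
    $\varphi(N/d)\nu(d)/2$ of them lie below $d$ ramification points of
    index~$N/d$; we call these {\em satellite points}. Each of the others
    lies below $N$ ramification points of index~2, which form a cycle of
    exact length~$N$ and multiplier~1. The genus of~$X_0(N)$ is
    $(1 + O(1/N))\,2^{N-2}$, and it is positive for $N \ge 5$.
    See~\cite{Morton} and \cite[\S3]{DKOPRW}.
\end{enumerate}
Let $\CP_N$ be the set of pairs $(x,c)$ such that $x$ has exact period~$N$
and multiplier~1. By~(F3), it consists of $2^{N-1} + O(N 2^{N/2})$ cycles.

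To get a useful model at the prime~2, we take the coordinates
\[ u = 2x \qquad\text{and}\qquad z = x^2 + c - x \,. \]
This changes nothing over~$\Z[\frac12]$. The quantities $u_i = 2x_i$ and
$z_i = x_{i+1} - x_i$ satisfy
\begin{equation} \label{Erec}
  u_{i+1} = u_i + 2 z_i \,, \qquad z_{i+1} = z_i (u_i + z_i) \,.
\end{equation}
So $P_n = z_0 + \dots + z_{n-1}$ is in $\Z[u,z]$ and is monic of
degree~$2^{n-1}$ in~$z$. Hence $\Phi$ is also in~$\Z[u,z]$ and monic in~$z$.
We define
\[ \Delta_N = \#\, \Z[u,z] / (\Phi, \Phi_u, \Phi_z) \,. \]
Subscripts $u,z$ denote partial derivatives in the coordinates $(u,z)$, and
subscripts $x,c$ denote those in the coordinates~$(x,c)$. Thus
\begin{equation} \label{Eder}
  \Phi_c = \Phi_z \,, \qquad \Phi_x = 2 \Phi_u + (u-1) \Phi_z \,.
\end{equation}
Modulo~2, the recursion~\eqref{Erec} reads $z_{i+1} = z_i^2 + u z_i$, so that
\begin{equation} \label{EM}
  \partial P_N/\partial z \equiv M(u) := 1 + u + \dots + u^{N-1} \pmod 2 \,.
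\end{equation}

\begin{Lemma} \label{Lint}
  Let $x, c \in \bar\Q$, and assume that $x$ is periodic and that its
  multiplier is zero or a root of unity. Then all $2x_i$ and all $x_i - x_j$
  are algebraic integers. Moreover, $c$ is in the Mandelbrot set and
  $|x_i| \le 2$.
\end{Lemma}

\begin{proof}
Let $t$ be a root of $t^2 - 2t + 4c$. In the coordinate $y = x - t/2$, the
map~$f$ becomes $y \mapsto y(y+t)$. Suppose that $|t|_v > 1$ at a finite
place~$v$. A periodic point has $|y|_v \le |t|_v$, since otherwise its orbit
is unbounded. Applying this to its image as well, we see that one of $y$
and $y + t$ is $v$-integral. In both cases $|2y + t|_v = |t|_v$. So the
multiplier is not $v$-integral, a contradiction.

Hence $t$ is an algebraic integer, and so are the periodic points~$y_i$.
This gives the first claim, since $2x_i = 2y_i + t$ and
$x_i - x_j = y_i - y_j$. Finally, an attracting or parabolic cycle attracts
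the critical point. So $c$ is in the Mandelbrot set, and then the filled
Julia set lies in the disk $|x| \le 2$.
\end{proof}

We will use this through the following remark. If $\alpha(P)$ is a nonzero
algebraic integer depending Galois-equivariantly on a point~$P$ in a finite
Galois-stable set, then $\prod_P \alpha(P)$ is a nonzero rational integer.
Therefore
\begin{equation} \label{Enorm}
  0 \le \text{mean of } \log|\alpha(P)| \le \max_P \log |\alpha(P)| \,.
\end{equation}

\begin{Lemma} \label{Lprod}
  Let $Q = \partial f^N\!/\partial c$. Then $\Delta_N$ is finite, and
  \[ \log \Delta_N = \sum_{P \in \CP_N} \log |Q(P)| + O(N^{3/2}\, 2^N) \,. \]
\end{Lemma}

\begin{proof}
We first show that $B = \Z[u,z]/(\Phi, \Phi_x)$ is a free $\Z$-module of
finite rank. Let $p$ be odd, and extend the degree valuation of~$\F_p(c)$
to an algebraic closure. All periodic points have absolute value
$|c|^{1/2} > 1$, so no multiplier equals~1. Thus $P_N$ is separable in~$x$
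over~$\F_p(c)$, and $B/pB$ is finite. For $p = 2$, the polynomial
$(u-1)M(u)$ vanishes in $B/2B$ by \eqref{Eder} and~\eqref{EM}, so this ring is
finite too. It follows that $B$ is a complete intersection without vertical
components, hence torsion-free.

The algebra $B \otimes \bar\Q$ is supported at the ramification points~$P$
of~$c$. By~(F1), its length at~$P$ is $e_P - 1$, where $e_P$ is the
ramification index. By Lemma~\ref{Lint}, the elements $u$ and~$z$ of~$B$ are
integral over~$\Z$. So $B$ is free of finite rank, and
\begin{equation} \label{EB}
  \#\, B/(\Phi_c) = \prod_P |\Phi_c(P)|^{e_P - 1} \,.
\end{equation}
The factors are nonzero by~(F1).

By~\eqref{Eder}, we have $B/(\Phi_c) = \Z[u,z]/(\Phi, 2\Phi_u, \Phi_z)$. This
ring surjects onto the ring defining~$\Delta_N$. The kernel is a cyclic module
over $\F_2[u,z]/(\Phi, \Phi_z)$, whose dimension is at most $N 2^{N-1}$
by~\eqref{EM}. So the logarithm of~\eqref{EB} is $\log\Delta_N + O(N 2^N)$.

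At a point of~$\CP_N$ we have $e_P = 2$ and
\[ \Phi_c = Q \prod_{d \mid N,\; d < N} (x_d - x_0)^{\mu(N/d)} \,. \]
There are at most $2\sqrt{N}$ differences $x_d - x_0$ here, and each is a
nonzero algebraic integer of absolute value at most~4. By~\eqref{Enorm},
they contribute $O(N^{3/2} 2^N)$ in total.

Now let $P$ be a satellite point. By~(F2), at most two of the curves~$Y_1(d)$
pass through~$P$. Let $k \in \{0,1,2\}$ be minimal such that the line
$(u,z) = P + \tau \cdot (1,k)$ is tangent to neither of them. For $d \mid N$,
the restriction of~$P_d$ to this line vanishes to order at most~2 at
$\tau = 0$. Its first nonzero Taylor coefficient~$b_d$ is an algebraic integer.
On a disk $|\tau| \le e^{-CN}$, with $C$ absolute, we have $|x_i| \le 3$ for
all $i \le N$. So $|b_d| \le e^{O(N)}$ by Cauchy's estimate. Differentiating
$\Phi$ along the line and using $\Phi_x(P) = 0$, we get
\[ \tfrac12 \bigl(1 - u(P) + 2k\bigr)\, \Phi_c(P)
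     = \prod_{d \mid N} b_d^{\,\mu(N/d)} \,. \]
All of this is Galois-equivariant. By~\eqref{Enorm}, the mean of
$\log|\Phi_c|$ over each Galois orbit of satellite points is~$O(N^2)$.
By~(F3), these points contribute $O(N^4 2^{N/2})$ in total.
\end{proof}

Before estimating~$Q$, we record what the model tells us at~2.

\begin{Proposition} \label{P2} \strut
  \begin{enumerate}
    \item If $N$ is an odd prime and $2$ is a primitive root modulo~$N$,
          then $\Delta_N$ is odd.
    \item If $N$ is odd, then $X_1(N)$ has semistable reduction at~$2$.
    \item If $N \ge 5$ is odd, then the Jacobian of~$X_0(N)$, and hence
          the curve, has bad reduction at some odd prime.
  \end{enumerate}
\end{Proposition}

\begin{proof}
The map $z \mapsto z^2 + uz$ defines the Carlitz module over~$\F_2[u]$.
Recall that this attaches to $a \in \F_2[u]$ an additive polynomial~$C_a(z)$,
with $C_u = z^2 + uz$, $C_{a+b} = C_a + C_b$, $C_{ab} = C_a \circ C_b$ and
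$\partial C_a/\partial z = a$. For irreducible~$\pi$ one has
$C_\pi(z) \equiv z^{2^{\deg \pi}} \bmod \pi$; see~\cite{Hayes}. In this
notation, $P_N \equiv C_M(z) \bmod 2$.

Let $N$ be odd, so that $M$ is squarefree modulo~2. At a singular point of
$C_M(z) = 0$, exactly one irreducible factor $\pi$ of~$M$ vanishes. The
functions $u$ and $w = C_{M/\pi}(z)$ are \'etale coordinates there, and
\[ C_M(z) = C_\pi(w) = w\, E(u,w) \,, \qquad E(u,0) = \pi(u) \,. \]
The congruence for~$C_\pi$ shows that $w = 0$ at our point. There
$E_u = \pi'(u) \ne 0$, so the branches $w = 0$ and $E = 0$ are smooth and
transversal. In case~(1) we have $M = \pi$, $w = z$ and $\Phi \equiv E$. So
$\Phi = 0$ is smooth modulo~2, as claimed.

For~(2), consider the subscheme of~$\BP^{N+1}_{\Z_2}$, with coordinates
$(u : z_0 : \dots : z_{N-1} : s)$, given by $z_0 + \dots + z_{N-1} = 0$ and
\[ s z_{i+1} = z_i (u + 2z_0 + \dots + 2z_{i-1} + z_i)
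   \qquad (0 \le i \le N-2) \,. \]
Its chart $s = 1$ is the curve $P_N = 0$. At a point of the special fiber with
$s = 0$ we have $u \ne 0$, and the Jacobian matrix with respect to the~$z_i$
is invertible. We therefore have a proper flat curve whose special fiber is
reduced and nodal. \'Etale locally at a node, it has an equation
$\xi_1 \xi_2 = \delta$ with a constant~$\delta$. This is normal if
$\delta \ne 0$, and it has smooth normalization if $\delta = 0$. So the
normalization is semistable, and one of its components is a model of~$X_1(N)$.

The Jacobian of~$X_0(N)$ is an isogeny factor of that of~$X_1(N)$, so it is
semistable at~2. By \cite{BK,Schoof}, there is no nonzero semistable abelian
variety over~$\Q$ with good reduction outside~2. This gives~(3).
\end{proof}


\section{Cycles in the Julia Set} \label{Scycles}

Let $c$ be in the Mandelbrot set, and let $K$ be the filled Julia set of~$f$.
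It is connected, has capacity~1, contains~0 and lies in the disk $|w| \le 2$.
Let $\omega$ be its equilibrium measure and
$G(w) = \int \log|w - w'| \, d\omega(w')$ its Green function. Then $G = 0$
on~$K$ and $G \circ f = 2G$.

The normalized conformal map $\psi$ from $\{|\zeta| > 1\}$ onto
$\C \setminus K$ satisfies L\"owner's inequality
$|\psi'(\zeta)| \ge 1 - |\zeta|^{-2}$; see \cite[Ch.~4]{Duren}. Since
$G(\psi(\zeta)) = \log|\zeta|$, we get
\begin{equation} \label{EG}
  |\nabla G| \le \frac{1}{2G} \quad\text{on } \C \setminus K \,,
  \qquad |G(w) - G(w')| \le |w - w'|^{1/2} \quad\text{on } \C \,.
\end{equation}
(The first inequality says that $G^2$ is 1-Lipschitz, which implies the second.)

Put $r = N^{-2}$. For a set $X \subset K$ with $n$ elements, $1 \le n \le N$,
define
\begin{gather*}
  V(X) = \sum_{x \ne x'} \log|x - x'| \,, \qquad
  e(X) = \sum_{x \ne x'} \log^+ \frac{r}{|x - x'|} \,, \\
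  U_X(w) = \sum_{x \in X} \log\max\{|w - x|, r\} \,, \qquad
  W(X) = C_0\, n \log N - V(X) \,.
\end{gather*}
The first two sums run over ordered pairs in~$X$, and $C_0$ is a sufficiently
large absolute constant. The next lemma is the usual energy estimate with
points replaced by small circles, as in Favre and
Rivera-Letelier~\cite{FRL}. We include the proof because we need
uniformity in~$c$.

\begin{Lemma} \label{Lenergy}
  Write $W = W(X)$.
  \begin{enumerate}
    \item We have $W \ge n \log N + e(X)$.
    \item Every disk of radius~$2r$ contains $O(\sqrt{W})$ points of~$X$.
    \item If $G(w) \le 2/N$, then $U_X(w) = O(\sqrt{W \log N})$.
  \end{enumerate}
\end{Lemma}

\begin{proof}
The pairing
$\langle \alpha, \beta \rangle = -\iint \log|w - w'| \, d\alpha(w)\, d\beta(w')$
is positive semidefinite on compactly supported signed measures of total mass
zero and finite energy \cite[Lemma~I.1.8]{ST}. Let $m_w$ be the uniform
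probability measure on the circle of radius~$r$ about~$w$. Put
$m = \sum_{x \in X} m_x$ and $\alpha = m - n\omega$. The potential of~$m$
is~$U_X$, which is subharmonic, so
\[ \int U_X \, dm \ge \sum_{x \in X} U_X(x) = n \log r + V(X) + e(X) \,. \]
By~\eqref{EG}, we have $\int G \, dm \le n/N \le 1$. Hence
\[ 0 \le \langle \alpha, \alpha \rangle
     = -\int U_X \, dm + 2n \int G \, dm
     \le 2n \log N + 2n - V(X) - e(X) \,. \]
If $C_0$ is large enough, this gives~(1) and also
$\langle \alpha, \alpha \rangle \le W$.

If $k$ points of~$X$ lie in a set of diameter~$r/3$, then
$k(k-1) \le e(X) \le W$. A bounded number of such sets covers a disk of
radius~$2r$, which gives~(2).

For~(3), put $\beta = m_w - \omega$. We have $\int G \, dm_w \le 3/N$
by~\eqref{EG}. So $\langle \beta, \beta \rangle = O(\log N)$ and
\[ -\langle \alpha, \beta \rangle
     = \int U_X \, dm_w - n \int G \, dm_w - \int G \, dm
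     = \int U_X \, dm_w + O(1) \,. \]
By the Cauchy--Schwarz inequality, $\int U_X \, dm_w = O(\sqrt{W \log N})$.
Only the points $x$ with $|x - w| < 2r$ contribute to
$\int U_X \, dm_w - U_X(w)$, and each contributes~$O(1)$. Now use~(2).
\end{proof}

Let $X = \{x_i : i \in \Z/N\Z\}$ be a cycle of exact length~$N$ whose
multiplier is $0$ or~$1$. We choose the numbering so that
$f(x_i) = x_{i+1}$ and {\em $|x_0|$ is minimal}. Then
$x_1, \dots, x_{N-1}$ are nonzero, and we can define
\[ a_j = \frac{1}{(f^{j-1})'(x_1)} = \prod_{i=1}^{j-1} \frac{1}{2x_i}
   \quad (1 \le j \le N) \,, \qquad T = a_1 + \dots + a_N \,. \]
Put $L = \lceil N^{2/3} \rceil$, $W = W(X)$ and
$W_i = W(\{x_i, \dots, x_{i+L-1}\})$. All our errors will be measured by
\[ \eta = \eta(X) = W^{3/4} + \frac{W}{N} + L
                    + \frac{1}{L} \sum_{i \in \Z/N\Z} \sqrt{W_i \log N} \,. \]
Since $W \ge N \log N$, both $\log N$ and $\sqrt{W \log N}$ are~$O(\eta)$.

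\begin{Lemma} \label{Lmean}
  The mean of~$\eta$ over any nonempty finite Galois-stable set of such
  cycles (with $c$ varying) is $O\bigl((N \log N)^{3/4}\bigr)$.
\end{Lemma}

\begin{proof}
We apply \eqref{Enorm} and Lemma~\ref{Lint} to the set of all pairs $(x,c)$ with
$x$ in one of the cycles. For $n \le N$, this shows that the mean of
$V(\{x, f(x), \dots, f^{n-1}(x)\})$ is nonnegative. So the mean of~$W$ is
at most $C_0 N \log N$, and the mean of~$W_i$, taken over all cycles and
all~$i$, is at most $C_0 L \log N$. By concavity, the mean of~$\eta$ is
\[ O\bigl((N \log N)^{3/4} + \log N + L + N L^{-1/2} \log N\bigr) \,. \qedhere \]
\end{proof}

The dynamics enters in the following lemma.

\begin{Lemma} \label{Lgrowth}
  For every such cycle, we have
  \begin{enumerate}
    \item $\sum_{j \ne i} \log|x_i - x_j| = O(\eta)$ for each $i \in \Z/N\Z$;
    \item $\log|a_j| = -(j-1) \log 2 + O(\eta)$ for $1 \le j \le N$.
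  \end{enumerate}
\end{Lemma}

\begin{proof}
Fix~$i$, and put $\ell_j = \log^+(r/|x_i - x_j|)$ for $j \ne i$. On~$K$, the
map~$f$ increases distances by a factor of at most~4. So the pairs
$(x_{i+k}, x_{j+k})$ with $0 \le k < N$ contribute at least
\[ \sum_{k=0}^{N-1} \max\{\ell_j - k \log 4,\, 0\} \gg \min\{\ell_j^2, N \ell_j\} \]
to~$e(X)$. Different $j$ give disjoint sets of ordered pairs, so
$\sum_j \min\{\ell_j^2, N\ell_j\} = O(W)$. By Lemma~\ref{Lenergy}(2), only
$O(\sqrt W)$ of the~$\ell_j$ are nonzero. We apply the Cauchy--Schwarz
inequality to those with $\ell_j \le N$ and sum the others directly. This
gives
\begin{equation} \label{Eclose}
  \sum_{j \ne i} \log^+ \frac{r}{|x_i - x_j|} = O(W^{3/4} + W/N) = O(\eta) \,.
\end{equation}
The sum in~(1) equals $U_X(x_i) - \log r - \sum_j \ell_j$. So (1) follows from
Lemma~\ref{Lenergy}(3).

Next, we have
\[ \sum_{j=1}^{N-1} \log|x_j|
     = U_X(0) - \log\max\{|x_0|, r\} - \sum_{j=1}^{N-1} \log^+ \frac{r}{|x_j|} \,. \]
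The last sum has $O(\sqrt W)$ nonzero terms, and $|x_j - x_0| \le 2|x_j|$ by
the choice of~$x_0$. It is therefore $O(\eta)$, by~\eqref{Eclose} with $i = 0$.
Since $0 \in K$, we conclude that
\begin{equation} \label{Etotal}
  \sum_{j=1}^{N-1} \log|x_j| = O(\eta) \,.
\end{equation}

Now let $I \subset \{1, \dots, N-1\}$ be an interval. By
Lemma~\ref{Lenergy}(3), applied at $w = 0$ to a block of $L$ consecutive
points,
\[ \sum_{j=i}^{i+L-1} \log\frac{|x_j|}{2} \le -L \log 2 + O(\sqrt{W_i \log N}) \,. \]
We sum this over all blocks contained in~$I$, of which there are at least
$\#I - L$, and divide by~$L$. Each index lies in at most $L$ blocks, and
each term $\log(|x_j|/2)$ is at most zero. We obtain the upper bound
\[ \sum_{j \in I} \log|x_j|
     \le L \log 2 + O\Bigl(\frac1L \sum_i \sqrt{W_i \log N}\Bigr) = O(\eta) \,. \]
This applies both to $\{1, \dots, j-1\}$ and to $\{j, \dots, N-1\}$.
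By~\eqref{Etotal}, the sum over the first of these intervals is then $O(\eta)$
in absolute value, which is~(2).
\end{proof}

Part~(2) is a counterpart for periodic parameters of a theorem of Graczyk and
\'Swi\k{a}tek~\cite{GS}. They show that the Lyapunov exponent of the critical
value is $\log 2$ for almost every~$c$ with respect to harmonic measure on
the Mandelbrot set.


\section{Bounding the Sum} \label{Ssum}

We now know the size of the terms of~$T$, and we need a lower bound for
their sum. That $T \ne 0$ is an instance of Thurston's contraction principle
for quadratic differentials. It is used in this form by Tsujii~\cite{Tsujii}
and Levin~\cite{Levin1,Levin2}, and by Buff and Tan Lei~\cite{BuffTan},
following Epstein, in their proof of~(F1). The operator and the
identity~\eqref{Epush} below come from this work. To get a bound of the
strength we need, we integrate very close to the Julia set and use
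Lemma~\ref{Lenergy} there.

\begin{Lemma} \label{LT}
  For every cycle of exact length~$N$ with multiplier $0$ or~$1$, we have
  $T \ne 0$ and $\log|T| = O(\eta)$.
\end{Lemma}

\begin{proof}
The upper bound follows from Lemma~\ref{Lgrowth}(2). For the lower bound,
define an operator on rational functions by
\[ (f_* \phi)(w) = \sum_{f(w') = w} \frac{\phi(w')}{(2w')^2} \,. \]
The change of variables formula shows that
$\int_A |f_* \phi| \le \int_{f^{-1}(A)} |\phi|$ for measurable~$A$, where the
integrals are with respect to area. A direct computation gives
$f_*(1/w) = 0$ and
\[ f_* \Bigl(\frac{1}{w - x}\Bigr)
     = \frac{1}{2x} \Bigl(\frac{1}{w - f(x)} - \frac{1}{w - c}\Bigr)
   \qquad (x \ne 0) \,. \]
Put $q(w) = \sum_{j=1}^N a_j/(w - x_j)$ and $\phi(w) = 1/(w - c)$. Then
\begin{equation} \label{Epush}
  q - f_* q = T \phi \,.
\end{equation}
Indeed, $a_j/(2x_j) = a_{j+1}$ for $j < N$. If the multiplier is~1, then also
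$a_N/(2x_N) = a_1$. If it is~0, then $x_N = 0$ and $x_1 = c$. In both cases
\eqref{Epush} follows.

Let $A = \{w : 1/N \le G(w) < 2/N\}$. Since $G \circ f = 2G$, the sets
$f^{-k}(A)$ with $k \ge 0$ are pairwise disjoint. They lie in the disk
$|w| \le 6$, because $G(w) \ge \log(|w|/2)$. From~\eqref{Epush} we get
$q = f_*^k q + T \sum_{i<k} f_*^i \phi$, and therefore
\[ \int_A |q| \le \int_{f^{-k}(A)} |q| + |T| \int_{|w| \le 6} |\phi| \,. \]
The function $q$ is integrable on this disk, so the first term on the right
tends to zero as $k \to \infty$. Thus $\int_A |q| = O(|T|)$.

Let $H(w) = \prod_{j=2}^N (w - x_j)$. Since $a_1 = 1$, the residue theorem
gives
\[ H(x_1) = \frac{1}{2\pi i} \oint_{G = t} q(w) H(w) \, dw \]
for every $t > 0$. We average over $1/N \le t < 2/N$ and use the coarea
formula and~\eqref{EG}. This yields
\[ |H(x_1)| \le \frac{N}{2\pi} \int_A |qH| \, |\nabla G|
            \ll N^2\, |T| \sup_A |H| \,. \]
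On~$A$ we have $\log|H| \le U_X - \log r = O(\eta)$, by
Lemma~\ref{Lenergy}(3). Also $\log|H(x_1)| = O(\eta)$, by
Lemma~\ref{Lgrowth}(1). The lower bound follows.
\end{proof}

We can now prove the main result.

\begin{Theorem} \label{Tmain}
  We have
  \[ \log \Delta_N = \frac{\log 2}{4}\, N^2\, 2^N
                     + O\bigl(N^{7/4} (\log N)^{3/4}\, 2^N\bigr) \,. \]
  In particular, $\Delta_N^{1/N} = 2^{(1+o(1))Ng}$, where $g$ is the genus
  of~$X_0(N)$.
\end{Theorem}

\begin{proof}
Consider a cycle in~$\CP_N$. Since its multiplier is~1, the relation
$a_{j+1} = a_j/(2x_j)$ holds for all $j \in \Z/N\Z$. By the chain rule,
\[ Q(x_j, c) = \sum_{k=0}^{N-1} \prod_{i=1}^{k} 2x_{j-i}
             = \sum_{k=0}^{N-1} \frac{a_{j-k}}{a_j} = \frac{T}{a_j} \,. \]
Lemmas \ref{Lgrowth} and~\ref{LT} therefore give
\[ \sum_{j=1}^N \log|Q(x_j, c)| = \frac{N(N-1)}{2} \log 2 + O(N \eta) \,. \]
The set $\CP_N$ is Galois-stable and consists of $2^{N-1} + O(N 2^{N/2})$
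cycles. We sum over them and apply Lemmas \ref{Lmean} and~\ref{Lprod}.
The last assertion follows from~(F3).
\end{proof}

If $N$ is an odd prime with primitive root~2, then all of~$\Delta_N$ comes
from odd primes, by Proposition~\ref{P2}. With the possible exception of~$N$
itself, these are bad primes of~$Y_0(N)$. This is because for prime~$N$ and
$p \nmid 2N$, the curve $Y_1(N)$ is smooth modulo~$p$ if and only if
$Y_0(N)$ is; see \cite[\S2.3]{DKOPRW}.

Stoll pointed out that the bad primes are an obstacle to proving
algebraically that $Y_1(N)$ is smooth. The theorem gives a quantitative
version of this remark.

\begin{Corollary}
  If a nonzero integer~$m$ lies in the ideal $(\Phi, \Phi_u, \Phi_z)$
  of~$\Z[u,z]$, then $|m| \ge 2^{(1/2 - o(1))N}$.
\end{Corollary}

\begin{proof}
The ring defining~$\Delta_N$ is then a quotient of~$B/mB$, with $B$ as in the
proof of Lemma~\ref{Lprod}. By~(F3), the rank of~$B$ is $(1 + o(1)) N 2^{N-1}$.
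So $\log\Delta_N \le (1 + o(1)) N 2^{N-1} \log|m|$.
\end{proof}

The case of multiplier zero concerns the polynomial
$\Gamma_N(c) = f^N(0) \in \Z[c]$, which is monic of degree~$2^{N-1}$.
Gleason observed that $\Gamma_N' \equiv 1 \bmod 2$ (see~\cite{DH}). So its
discriminant is odd, and the next formula involves only odd primes, for
every~$N$.

\begin{Theorem}
  We have
  \[ \log|\disc \Gamma_N| = N\, 2^{N-1} \log 2
                            + O\bigl((N \log N)^{3/4}\, 2^N\bigr) \,. \]
\end{Theorem}

\begin{proof}
Up to sign, the discriminant is the product of the values $\Gamma_N'(c)$ at
the roots of~$\Gamma_N$. These values are nonzero algebraic integers of
absolute value at most~$4^N$. There are $O(2^{N/2})$ roots for which $0$ has
period less than~$N$, and by~\eqref{Enorm} they contribute $O(N 2^{N/2})$ to
the logarithm. At each of the other roots, the chain rule gives
$\Gamma_N'(c) = T/a_N$. So $\log|\Gamma_N'(c)| = (N-1)\log 2 + O(\eta)$ by
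Lemmas \ref{Lgrowth} and~\ref{LT}, and Lemma~\ref{Lmean} finishes the proof.
\end{proof}


\section{What Next?}

Theorem~\ref{Tmain} offers the following explanation for the large primes.
The classical modular curve of prime level~$\ell$ and genus~$g$ has
discriminant about~$\ell^{\,g}$. The dynatomic curve obeys the same law,
with $2^N$ in place of~$\ell$. In the classical case the whole discriminant
sits at the level. In the dynamical case its size comes from the expansion
along the critical orbit, and we know of nothing that forces it to factor
into small primes.

To prove that large primes really occur for large~$N$, it would be enough
to show that
\[ v_p(\Delta_N) = o(N^2\, 2^N) \]
for each fixed prime~$p$. This asks for a $p$-adic substitute for
Lemma~\ref{LT}, whose proof depends on integration with respect to area.
We do not have such a substitute, even for $p = 2$. A bound of this kind is
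also a natural first step towards the growth of the conductor, which is what
governs the cost of $L$-series computations like those in~\cite{Stoll}.

Finally, the table in the introduction suggests that our error term is far
from the truth. One may ask whether
\[ \frac1N \log_2 \Delta_N = (N + o(1))\, g \,. \]
Our argument loses too much to decide this, because it estimates the error
for each cycle separately and ignores cancellation between different cycles.


\begin{thebibliography}{99}

\bibitem{BK}
A.~Brumer and K.~Kramer, {\em Non-existence of certain semistable abelian
varieties}, Manuscripta Math. {\bf 106} (2001), 291--304.

\bibitem{BuffTan}
X.~Buff and Tan Lei, {\em The quadratic dynatomic curves are smooth and
irreducible}, in: Frontiers in complex dynamics, Princeton Univ. Press, 2014,
49--72.

\bibitem{DH}
A.~Douady and J.\,H.~Hubbard, {\em \'Etude dynamique des polyn\^omes
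complexes I, II}, Publ. Math. d'Orsay, 1984 and 1985.

\bibitem{DKOPRW}
J.\,R.~Doyle, H.~Krieger, A.~Obus, R.~Pries, S.~Rubinstein-Salzedo and L.~West,
{\em Reduction of dynatomic curves}, Ergodic Theory Dynam. Systems {\bf 39}
(2019), 2717--2768.

\bibitem{Duren}
P.\,L.~Duren, {\em Univalent functions}, Springer, 1983.

\bibitem{FRL}
C.~Favre and J.~Rivera-Letelier, {\em \'Equidistribution quantitative des points
de petite hauteur sur la droite projective}, Math. Ann. {\bf 335} (2006),
311--361.

\bibitem{FPS}
E.\,V.~Flynn, B.~Poonen and E.\,F.~Schaefer, {\em Cycles of quadratic
polynomials and rational points on a genus-2 curve}, Duke Math.~J. {\bf 90}
(1997), 435--463.

\bibitem{GS}
J.~Graczyk and G.~\'Swi\k{a}tek, {\em Lyapunov exponent and harmonic measure on
the boundary of the connectedness locus}, Int. Math. Res. Not. (2015),
7357--7364.

\bibitem{Hayes}
D.\,R.~Hayes, {\em Explicit class field theory for rational function fields},
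Trans. Amer. Math. Soc. {\bf 189} (1974), 77--91.

\bibitem{Levin1}
G.~Levin, {\em On an analytic approach to the Fatou conjecture}, Fund. Math.
{\bf 171} (2002), 177--196.

\bibitem{Levin2}
G.~Levin, {\em Multipliers of periodic orbits of quadratic polynomials and the
parameter plane}, Israel J. Math. {\bf 170} (2009), 285--315.

\bibitem{Morton}
P.~Morton, {\em On certain algebraic curves related to polynomial maps},
Compositio Math. {\bf 103} (1996), 319--350.

\bibitem{Morton4}
P.~Morton, {\em Arithmetic properties of periodic points of quadratic maps,~II},
Acta Arith. {\bf 87} (1998), 89--102.

\bibitem{ST}
E.\,B.~Saff and V.~Totik, {\em Logarithmic potentials with external fields},
Springer, 1997.

\bibitem{Schoof}
R.~Schoof, {\em Abelian varieties over $\Q$ with bad reduction in one prime
only}, Compositio Math. {\bf 141} (2005), 847--868.

\bibitem{Silverman}
J.\,H.~Silverman, {\em The arithmetic of dynamical systems}, Springer, 2007.

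\bibitem{Stoll}
M.~Stoll, {\em Rational 6-cycles under iteration of quadratic polynomials},
LMS J. Comput. Math. {\bf 11} (2008), 367--380.

\bibitem{Tsujii}
M.~Tsujii, {\em A simple proof for monotonicity of entropy in the quadratic
family}, Ergodic Theory Dynam. Systems {\bf 20} (2000), 925--933.

\bibitem{Zhang}
R.~Zhang, {\em Dynamical uniform boundedness for unicritical polynomials},
preprint (2026), arXiv:2609.13431.

\end{thebibliography}

\end{document}
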